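\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Stop}{\Sigma_{\mathrm{top}}}
\newcommand{\Salg}{\Sigma_{\mathrm{alg}}}
\newcommand{\markdef}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{problem}{Problem}

\begin{document}

\title[Classifying isometry groups of ultrametric spaces]{The isomorphism problem for isometry groups of Polish ultrametric spaces}
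\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two arbitrary Polish ultrametric spaces have isomorphic isometry groups, both as topological groups and as abstract groups. In each case a complete invariant is a tree of orbits of balls, with two numbers attached to each node. It follows that topological isomorphism of these groups is Borel bireducible with graph isomorphism, which solves a problem of Camerlo, Marcone, and Motto Ros, whereas algebraic isomorphism is not even analytic. We also answer their questions on ultrametric Urysohn spaces and on the comparison of four classes of generalized wreath products.
\end{abstract}

\maketitle

\section{Introduction}

A \markdef{Polish ultrametric space} is a separable complete metric space \(X\) in which \(d(x,z)\le\max\{d(x,y),d(y,z)\}\) for all points \(x,y,z\). With the topology of pointwise convergence, its isometry group \(\Iso(X)\) is isomorphic to a closed subgroup of \(\Sym(\omega)\). Krasner asked in the 1950s for a description of the isometry groups of ultrametric spaces, and Gao and Kechris~\cite{GK} raised the corresponding question for Polish groups. After partial results, including those of Malicki~\cite{Mal}, both questions were answered for Polish spaces by Camerlo, Marcone, and Motto Ros~\cite{CMM}: the groups \(\Iso(X)\) are the projective wreath products of full symmetric groups over countable \(L\)-trees.

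Their theorem lists the groups, but with many repetitions. The other half of a classification is the following.

\begin{problem}\label{p1}
Decide when two Polish ultrametric spaces have isomorphic isometry groups, in the algebraic and in the topological sense.
\end{problem}

The descriptive set-theoretic form of this question belongs to a program of Kechris, Nies, and Tent~\cite{KNT}.

\begin{problem}[{\cite[Section 7]{CMM}}]\label{p2}
Find the complexity, under Borel reducibility, of the isomorphism relation on isometry groups of Polish ultrametric spaces.
\end{problem}

For compact and for locally compact subgroups of \(\Sym(\omega)\), topological isomorphism is Borel bireducible with graph isomorphism~\cite{KNT}. Beyond such classes it can be much worse: on procountable groups it is not classifiable by countable structures~\cite{GNP}, and is in fact universal analytic~\cite{DDSWY}. Problem~\ref{p2} was left open in~\cite{CMM} even for ultrametric Urysohn spaces.

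The closest earlier work on Problem~\ref{p1} is Rubin's memoir~\cite{Rub}, which recovers large classes of trees from their automorphism groups and gives a complete analysis in the \(\aleph_0\)-categorical case. Related rigidity theorems are known for wreath products~\cite{Neu} and for groups acting on rooted trees~\cite{LN}. In general, however, the tree of balls cannot be recovered from \(\Iso(X)\). For instance,
\[
\ZZ_2\wr S_3\cong S_4\times\ZZ_2\qquad\text{and}\qquad
\ZZ_2^\omega\wr S_5\cong\ZZ_2\times(\ZZ_2^\omega\wr S_5),
\]
and we will see that isomorphisms of the second kind sometimes exist only discontinuously. We solve both problems, with no restriction on the spaces, by showing that these phenomena account for all coincidences.

The invariants are defined as follows. An open ball \(B(x,r)\) is \markdef{active} if \(r=d(x,gx)>0\) for some \(g\in\Iso(X)\). Its \markdef{twins} are the balls \(B(hx,r)\) with \(h\in\Iso(X)\) and \(d(x,hx)\le r\), and they form its \markdef{family}. A \markdef{switch} is a family of exactly two balls, neither of which has a nontrivial isometry. A \markdef{chain} is a possibly empty set \(C\) of nested active balls, none belonging to a switch, that is closed under passing to larger active balls. A \markdef{place} is the \(\Iso(X)\)-orbit of a chain \(C\) such that \(\bigcap C\) has nonempty interior. Reverse inclusion of chains turns the set of places into a tree \(\Pi(X)\). Let \(p\) be the place of \(C\), and let \(R_C\) be the group of isometries fixing every point outside \(\bigcap C\). We attach to \(p\) three numbers, each at most \(\omega\):
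\begin{itemize}[leftmargin=2pc]
\item \(N(p)\) is the size of the family of the least ball of \(C\), or \(1\) if there is no least ball;
\item \(m(p)\) is the number of \(R_C\)-orbits of finite odd size on the switches inside \(\bigcap C\);
\item \(\mu(p)\) is the dimension of the \(\ZZ_2\)-vector space \(Z(R_C)/(Z(R_C)\cap[R_C,R_C])\), with all infinite values replaced by \(\omega\).
\end{itemize}
Lemma~\ref{centre} describes \(\mu\), too, in terms of odd orbits. Finally, at each minimal place with \((N,m,\mu)=(3,1,1)\) we change the labels to \((4,0,0)\). Let
\[
\Stop(X)=(\Pi(X),\le,N,m)\qquad\text{and}\qquad\Salg(X)=(\Pi(X),\le,N,\mu)
\]
be the resulting labeled trees.

\begin{theorem}\label{main1}
Let \(X\) and \(Y\) be Polish ultrametric spaces.
\begin{enumerate}
\item \(\Iso(X)\) and \(\Iso(Y)\) are isomorphic as topological groups if and only if \(\Stop(X)\) and \(\Stop(Y)\) are isomorphic.
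\item \(\Iso(X)\) and \(\Iso(Y)\) are isomorphic as abstract groups if and only if \(\Salg(X)\) and \(\Salg(Y)\) are isomorphic.
\end{enumerate}
\end{theorem}

As in~\cite{KNT}, we regard the closed subgroups of \(\Sym(\omega)\) as points of a standard Borel space \(\mathcal G\). Let \(\mathcal U\subseteq\mathcal G\) consist of those topologically isomorphic to some \(\Iso(X)\). A map on \(\mathcal U\) is called Borel if it is the restriction of a Borel map on \(\mathcal G\).

\begin{theorem}\label{main2}
\begin{enumerate}
\item Topological isomorphism on \(\mathcal U\) is Borel bireducible with isomorphism of countable graphs. The lower bound holds already for isometry groups of ultrametric Urysohn spaces.
\item Algebraic isomorphism on \(\mathcal U\) is not the restriction of an analytic relation. In particular, there are isometry groups of Polish ultrametric spaces that are isomorphic algebraically but not topologically.
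\end{enumerate}
\end{theorem}

The proof has three ingredients. First, in Section~\ref{sec:forests} we pass from spaces to colored forests and show, by a back-and-forth argument, that the tree of places determines the group modulo its switches. Then, in Section~\ref{sec:switches} we study the compact module generated by the switches, which is where the two classifications part. Finally, in Section~\ref{sec:basal} we recognize the families inside the abstract group. That section is a reconstruction argument in the tradition of~\cite{Rub}, and we claim no novelty for the fact that trees without small branchings can be reconstructed. It uses basal subgroups, a notion due to Wilson~\cite{Wil}, and the classical double commutator trick; its one exceptional case is Neumann's dihedral case~\cite{Neu}. No result from these papers is needed.

The two theorems are proved in Section~\ref{sec:main}. In Section~\ref{sec:add} we answer two more questions from~\cite{CMM}: we classify the isometry groups of ultrametric Urysohn spaces, and we show that the four classes of groups characterized there are distinct.

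\section{Preliminaries}

Following~\cite{CMM}, we write \(\simeq\) for algebraic and \(\cong\) for topological isomorphism. We put \(x^y=y^{-1}xy\) and \([x,y]=x^{-1}x^y\). The derived subgroup of \(K\) is \(K'\), and stabilizers are denoted by \(\St\). Wreath products are unrestricted. An orbit is \markdef{odd} if its size is finite and odd.

We use the following facts on \(S_n=\Sym(n)\), for \(2\le n\le\omega\); see~\cite[Section 8.1]{DM} for \(n=\omega\). Point stabilizers are maximal subgroups. Nonabelian subnormal subgroups are normal. The nontrivial abelian subnormal subgroups are \(S_2\), \(A_3\), the Klein group \(V_4\le S_4\), and the subgroups of order \(2\) of \(V_4\); none of them has a fixed point. For \(n\ge3\), \(S_n\) is not the product of two nontrivial commuting subgroups. The group \(S_\omega\) is perfect and has no nontrivial normal \(2\)-subgroup.

From~\cite{Kec} we need Lusin's separation theorem, and two further facts. An analytic subgroup of a Polish group is open or meager (Pettis). An analytic subset of a product of standard Borel spaces whose sections are countable is covered by the graphs of countably many Borel functions~\cite[18.10 and 35.13]{Kec}.

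\begin{lemma}\label{perm}
Let \(\Gamma\) act on a countable set \(\Omega\), and let \(M=\ZZ_2^\Omega\). The closure of \([M,\Gamma]\) consists of the functions with sum \(0\) on every finite orbit. If \(\Gamma\) is finitely generated, then \([M,\Gamma]\) is closed.
\end{lemma}

\begin{proof}
The continuous characters of \(M\) are the sums over finite subsets of \(\Omega\), and those vanishing on \([M,\Gamma]\) come from invariant subsets. If \(g_1,\dots,g_k\) generate \(\Gamma\), then \([M,\Gamma]=\sum_i(1+g_i)M\) is compact.
\end{proof}

\section{Colored forests}\label{sec:forests}

\subsection{From spaces to forests}

Let \(T\) be a countable partial order, partitioned into \markdef{colors}. Let \(G=\Aut(T)\) be the Polish group of order automorphisms preserving each color. We write \(\up t=\{s:s\ge t\}\), and call \(\dn t=\{s:s\le t\}\) the \markdef{cone} of \(t\). Two nodes are \markdef{twins} if they have the same color and the same strict upper bounds. A node is \markdef{active} if it has a twin other than itself.

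\begin{defin}
\(T\) is a \markdef{colored forest} if:
\begin{enumerate}[label={\upshape(F\arabic*)},leftmargin=2.5pc]
\item every \(\up t\) is linearly ordered;
\item \(G\) is transitive on each color;
\item if \(s\ne t\) have the same color, there are distinct twins \(b\ge s\) and \(c\ge t\);
\item inactive nodes are minimal.
\end{enumerate}
\end{defin}

Distinct twins are incomparable, so distinct nodes of the same color have disjoint cones. In particular each color occurs at most once in \(\up t\), and
\begin{equation}\label{moved}
\text{if } gt\ne t, \text{ then \(b\) and \(gb\) are distinct twins for some } b\ge t.
\end{equation}
A \markdef{family} is the twin class \(F\) of an active node, and its cone is \(\dn F=\bigcup_{b\in F}\dn b\). If two distinct families have intersecting cones, then one of them, say \(E\), lies below a single member of the other, \(F\); we write \(E<F\).

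For \(U\subseteq T\), let \(R(U)\) be the group of automorphisms fixing every node outside \(U\). Put \(R_b=R(\dn b)\) and \(W_F=R(\dn F)\). For \(b\in F\) we have
\[
W_F\cong R_b\wr\Sym(F)\qquad\text{and}\qquad\St(F)=W_F\times R(T\setminus\dn F).
\]
If \(b\) and \(gb\) are distinct twins, the associated \markdef{swap} is the involution in \(G\) that acts as \(g\) on \(\dn b\), as \(g^{-1}\) on \(\dn gb\), and trivially elsewhere.

A \markdef{switch} is a family \(F\) with \(W_F\cong\ZZ_2\); by~\eqref{moved} this means that \(|F|=2\) and no family lies below \(F\). A \markdef{core node} is an active node not in a switch. Note that \(R_b\) is abelian exactly when all families below \(b\) are switches, and that \(W_F\) contains \(\ZZ_2\wr\ZZ_2\) whenever some family lies below \(F\).

The next lemma is a version of the familiar fact that homogeneous ultrametric spaces are ultrahomogeneous; see~\cite{DLPS,Mal}.

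\begin{lemma}\label{homog}
Let \(K\le G\) be transitive on each color and contain the swaps associated with its elements. Let \((s_i)_{i\le n}\) and \((t_i)_{i\le n}\) be such that \(s_i,t_i\) have the same color, and the same colors occur in \(\up s_i\cap\up s_j\) and in \(\up t_i\cap\up t_j\), for all \(i,j\). Then the two tuples lie in one \(K\)-orbit. In particular, \(K\) is dense in \(G\).
\end{lemma}

\begin{proof}
By induction assume \(s_i=t_i\) for \(i<n\), and \(s_n\ne t_n\). Take \(g\in K\) with \(gs_n=t_n\), and \(b\ge s_n\) as in~\eqref{moved}. For \(i<n\) the hypothesis gives \(s_i\le b\iff s_i\le gb\), so neither holds. Thus the swap fixes these \(s_i\) and sends \(s_n\) to \(t_n\).
\end{proof}

\begin{proposition}\label{TX}
For every Polish ultrametric space \(X\) there is a colored forest \(T(X)\) with \(\Aut(T(X))\cong\Iso(X)\), whose active nodes are the active balls of \(X\), with the same twins.
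\end{proposition}

\begin{proof}
The nodes are the active balls, ordered by inclusion, and the pairs \((B(x,q),q)\) with \(q>0\) rational. Such a pair is minimal and lies below the active balls containing \(B(x,q)\). The colors are the orbits of \(\Iso(X)\). As \(X\) realizes only countably many distances, \(T(X)\) is countable. Conditions (F1) and (F2) are clear.

If an isometry \(g\) moves a node given by \(B(x,r)\), then \(d(x,gx)\ge r\), so the active ball \(b=B(x,d(x,gx))\) lies above that node. A ball properly containing one of \(b\) and \(gb\) has radius greater than \(d(x,gx)\), hence contains both. So \(b\) and \(gb\) are distinct twins. This proves (F3) and the assertion on active nodes and twins, from which (F4) follows.

Stabilizers of nodes are open in \(\Iso(X)\), and those of the pairs form a subbasis at the identity. Hence the Polish group \(\Iso(X)\) embeds onto a closed subgroup of \(\Aut(T(X))\). Swaps of twin balls are isometries, so this subgroup is dense by Lemma~\ref{homog}.
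\end{proof}

We will also use \markdef{substitution}. Let \(T_0\) be a colored forest, and assign a colored forest \(T_\delta\) to some colors \(\delta\) of inactive nodes. Replace each node \(t\) of such a color \(\delta(t)\) by a copy of \(T_{\delta(t)}\), coloring the new nodes by their color in \(T_{\delta(t)}\) together with \(\delta(t)\). An inactive node is determined by its color and its strict upper bounds, so automorphisms permute the copies. The result is therefore a colored forest with automorphism group
\begin{equation}\label{subst}
\Big(\prod\nolimits_t\Aut(T_{\delta(t)})\Big)\rtimes\Aut(T_0),
\end{equation}
where \(\Aut(T_0)\) permutes the coordinates. Conversely, let \(\mathcal E\) be an invariant set of families of \(T\) with disjoint cones. Then \(T\) arises by substitution from the forest \(T/\mathcal E\) in which each \(\dn F\), for \(F\in\mathcal E\), is collapsed to an inactive node: just identify the cones in each orbit by means of elements of \(G\). When \(\mathcal E\) is the set of all switches, this gives
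\begin{equation}\label{split}
G=A\rtimes G^\circ,\qquad\text{where } A=\ZZ_2^{\mathcal E}\text{ and } G^\circ=\Aut(T/\mathcal E).
\end{equation}

\subsection{Places}

A \markdef{chain} is an upward closed, linearly ordered, possibly empty set of core nodes. It is \markdef{principal} if it has a least element. We write \(C(t)\) for the chain of core nodes in \(\up t\), and \(C(F)\) for the chain of strict upper bounds of a family \(F\). For a chain \(C\), let
\[
T_C=\{t: t<b\text{ for all } b\in C\}\qquad\text{and}\qquad R_C=R(T_C).
\]
Then \(\St(C)\) is the direct product of \(R_C\) and of the subgroup of \(\St(C)\) acting trivially on \(T_C\).

A chain is \markdef{inhabited} if it is empty or contained in some \(C(t)\), and its orbit \([C]\) is then a \markdef{place}. Let \(\Pi(T)\) be the set of places, with \(p\le q\) if some member of \(p\) contains some member of \(q\). The places above \([C]\) correspond bijectively to the upper segments of \(C\). We identify the color of a core node \(b\) with the principal place \([\up b]\), so that a color \(\delta\) occurs in \(C\) if and only if \([C]\le\delta\). Let \(N([\up b])\) be the size of the family of \(b\), and let \(N(p)=1\) for nonprincipal \(p\). For \(T=T(X)\), all these notions agree with those of the Introduction.

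\begin{lemma}\label{dich}
For inhabited chains \(C,D\), exactly one of the following holds.
\begin{enumerate}
\item There are distinct twins \(b\in C\) and \(c\in D\). In this case \(b=\max(C\setminus D)\), and \([\up b]\) is an upper bound of \([C]\) and \([D]\) strictly below \([C\cap D]\).
\item No color occurs in both \(C\setminus D\) and \(D\setminus C\). In this case \([C\cap D]\) is the least upper bound of \([C]\) and \([D]\).
\end{enumerate}
\end{lemma}

\begin{proof}
The dichotomy is (F3). In (1), \(C\cap D\) is the set of strict upper bounds of \(b\). In (2), upper segments of \(C\) and \(D\) having the same colors lie in \(C\cap D\).
\end{proof}

\begin{lemma}\label{inhab}
A chain is inhabited if and only if its orbit is countable.
\end{lemma}

\begin{proof}
If \(C\subseteq C(t)\), then \(\St(t)\le\St(C)\), so the orbit is countable. Conversely, if the closed subgroup \(\St(C)\) has countable index, then it is open, so it contains the pointwise stabilizer of some nodes \(t_1,\dots,t_n\). If \(C\) is not inhabited, then it is nonempty and nonprincipal, and some \(b\in C\) lies above no \(t_i\). Then \(R_b\le\St(C)\). But \(R_b\) contains a swap moving a smaller member of \(C\).
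\end{proof}

From now on, starred objects refer to a second colored forest \(T^*\).

\begin{proposition}\label{core}
Let \(\psi\colon\Pi(T)\to\Pi(T^*)\) be an order isomorphism preserving \(N\). Let \(\mathcal P\) be a countable set of places containing \([\emptyset]\), all \([C(t)]\) for \(t\in T\), and all \(\psi^{-1}[C(t)]\) for \(t\in T^*\). Then there are an isomorphism \(G^\circ\cong(G^*)^\circ\) and equivariant bijections \(p\to\psi(p)\), for \(p\in\mathcal P\), which preserve inclusion of chains in both directions.
\end{proposition}

\begin{proof}
Let \(\mathcal C=\bigcup\mathcal P\) and \(\mathcal C^*=\bigcup\psi(\mathcal P)\), two countable sets of chains. A permutation \(f\) of \(\mathcal C\) with \([fC\cap fD]=[C\cap D]\) for all \(C,D\) preserves places and inclusion. In the forest with collapsed switches, the nodes of a given color correspond bijectively to the chains in a place of \(\mathcal P\), so \(f\) is induced by a unique element of \(G^\circ\). Stabilizers of inhabited chains are open. Hence \(G^\circ\) is, topologically, the group of all such permutations, and the same holds for \((G^*)^\circ\) and \(\mathcal C^*\). It thus suffices to find a bijection \(C\mapsto C^*\) from \(\mathcal C\) to \(\mathcal C^*\) such that
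\begin{equation}\label{types}
[C^*\cap D^*]=\psi[C\cap D]\qquad\text{for all } C,D\in\mathcal C.
\end{equation}

We go back and forth, starting from \(\emptyset\mapsto\emptyset\). Suppose that~\eqref{types} holds for \(C_1,\dots,C_n\), and let \(C\in\mathcal C\). Let \(E\) be the largest of the chains \(C\cap C_i\), say \(E=C\cap C_1\), and let \(E^*\) be the upper segment of \(C_1^*\) in \(\psi[E]\). Put \(I=\{i:C_i\supseteq E\}=\{i:C_i^*\supseteq E^*\}\). Choose \(C^*\in\psi[C]\) containing \(E^*\). If \(i\notin I\), then \(C\cap C_i=C_1\cap C_i\) and \(C^*\cap C_i^*=C_1^*\cap C_i^*\), as required. For \(i\in I\) we have \(C\cap C_i=E\), and we must arrange that \(C^*\cap C_i^*=E^*\).

If \(C\setminus E\) has no greatest element, then by Lemma~\ref{dich} it shares no color with \(C_i\setminus E\). The colors in a chain depend only on its place, so \(C^*\setminus E^*\) shares no color with \(C_i^*\setminus E^*\), and we are done.

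Otherwise let \(b=\max(C\setminus E)\), of color \(\delta\). Then \(C^*\setminus E^*\) has a greatest element \(b^*\), of color \(\psi(\delta)\). The nodes of color \(\delta\) in the chains \(C_i\), for \(i\in I\), are twins of \(b\) other than \(b\), so there are fewer than \(N(\delta)\) of them. By~\eqref{types}, the chains \(C_i^*\) contain the same number of twins of \(b^*\). Apply to \(C^*\) a swap, if necessary, so that it passes through a twin of \(b^*\) lying in none of them.
\end{proof}

\section{Switches}\label{sec:switches}

\subsection{The two weights}

If \(\sigma\) is an orbit of switches, then \(F\mapsto C(F)\) is an equivariant bijection from \(\sigma\) onto a place \(q(\sigma)\). Let \(a(q)\le\omega\) be the number of orbits \(\sigma\) with \(q(\sigma)=q\), and let \(M_q=\ZZ_2^q\). As a compact \(G^\circ\)-module, the group \(A\) in~\eqref{split} is
\[
A=\prod\nolimits_\sigma\ZZ_2^\sigma\cong\prod\nolimits_q M_q^{a(q)}.
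\]
For \(C\in p\), let \(A_C=A\cap R_C\) and \(S_p=\{\sigma:q(\sigma)\le p\}\). The switches of \(\sigma\in S_p\) that lie in \(T_C\) form a single \(R_C\)-orbit, so we can identify \(\ZZ_2^{S_p}\) with the group of \(R_C\)-invariant elements of \(A_C\).

\begin{lemma}\label{centre}
We have \(Z(R_C)=\ZZ_2^{S_p}\). Moreover, for \(f\in Z(R_C)\):
\begin{enumerate}
\item \(f\in\overline{R_C'}\) if and only if \(R_C\) has no odd orbit on the switches in the support of \(f\);
\item \(f\in R_C'\) if and only if some finitely generated subgroup of \(R_C\) has no odd orbit on the switches in the support of \(f\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(z\in Z(R_C)\) send \(b\in F\) to a different twin. Since \(z\) commutes with \(R_b\), we get \(R_b=1\). Since \(z\) induces a central element of \(\Sym(F)\), we get \(|F|=2\). So \(F\) is a switch, and \(z\in A_C\) by~\eqref{moved}. This gives the center. By~\eqref{split}, \(R_C=A_C\rtimes(R_C\cap G^\circ)\). Hence \(A_C\cap R_C'=[A_C,R_C]\), and likewise for the closures. Now apply Lemma~\ref{perm}.
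\end{proof}

Let \(m(p)\) and \(\mu(p)\) be the codimensions in \(Z(R_C)\) of \(Z(R_C)\cap\overline{R_C'}\) and \(Z(R_C)\cap R_C'\), respectively, with infinite values replaced by \(\omega\). By Lemma~\ref{centre}, this agrees with the definitions in the Introduction. Put \(\Stop(T)=(\Pi(T),\le,N,m)\) and \(\Salg(T)=(\Pi(T),\le,N,\mu)\), with no relabeling.

Call \(T\) \markdef{reduced} if it has no family of size \(3\) with exactly one family, a switch, below each member. Equivalently, no minimal place has labels \((3,1,1)\).

\begin{lemma}\label{reduce}
For every Polish ultrametric space \(X\) there is a reduced colored forest \(T\) such that \(\Aut(T)\cong\Iso(X)\), \(\Stop(T)\) is isomorphic to \(\Stop(X)\), and \(\Salg(T)\) is isomorphic to \(\Salg(X)\).
\end{lemma}

\begin{proof}
In \(T(X)\), collapse the cones of the offending families, and substitute for each of them an antichain with four nodes of one color and two of another. The resulting forest is reduced and has the same tree of places. Since \(\ZZ_2\wr S_3\cong S_4\times\ZZ_2\), by~\eqref{subst} neither the automorphism group nor any group \(R_C\) changes, except at the places of the offending families. There the labels become \((4,0,0)\).
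\end{proof}

\subsection{Absorption}

\begin{proposition}\label{suff}
If \(\Stop(T)\) and \(\Stop(T^*)\) are isomorphic, then \(G\cong G^*\). If \(\Salg(T)\) and \(\Salg(T^*)\) are isomorphic, then \(G\simeq G^*\).
\end{proposition}

\begin{proof}
We treat the two cases together. In the topological case let \(w=m\) and \(I_p=Z(R_C)\cap\overline{R_C'}\), and require all linear maps to be continuous. In the algebraic case let \(w=\mu\) and \(I_p=Z(R_C)\cap R_C'\). By Lemma~\ref{centre}, \(I_p\le\ZZ_2^{S_p}\) is \emph{hereditary}: together with a function, it contains all functions with smaller support. Being an analytic subgroup of a compact group, \(I_p\) is open if \(w(p)<\omega\) and meager if \(w(p)=\omega\).

Using Proposition~\ref{core}, identify \(G^\circ\) with \((G^*)^\circ\), and identify the corresponding places that carry a switch in either forest. By~\eqref{split}, it is enough to show that the modules \(A=\prod M_p^{a(p)}\) and \(A^*=\prod M_p^{a^*(p)}\) are isomorphic.

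\begin{claim}\label{absorb}
If \(\mathcal Q\) is a countable set of places on which \(w=\omega\), then the modules \(A\) and \(A\times\prod_{p\in\mathcal Q}M_p^\omega\) are isomorphic.
\end{claim}

\begin{proof}[Proof of the claim]
It suffices to find pairwise disjoint sets \(S(p)\subseteq S_p\), for \(p\in\mathcal Q\), such that \(B_p=\prod_{\sigma\in S(p)}\ZZ_2^\sigma\) has a direct summand isomorphic to \(M_p^\omega\). Indeed, \(B_p\) is then isomorphic to \(B_p\times M_p^\omega\).

In the topological case, for each \(p\in\mathcal Q\) there are infinitely many \(\sigma\in S_p\) such that the natural map \(\sigma\to p\) has finite odd fibers. Choose disjoint infinite sets \(S(p)\) of such orbits. For \(\sigma\in S(p)\), summation over the fibers is a continuous equivariant retraction of \(\ZZ_2^\sigma\) onto the copy of \(M_p\) formed by the functions constant on fibers.

In the algebraic case, let \(S\) be the set of all orbits of switches, and consider colorings \(\chi\in(\mathcal Q\times\omega)^S\). The map sending \(\chi\) to the indicator function of \(S_p\cap\chi^{-1}(p,k)\) is continuous and open, and \(I_p\) is meager. By the Baire category theorem, we can fix \(\chi\) so that for all \(p\) and \(k\) this function lies outside \(I_p\). Let \(S(p)=S_p\cap\chi^{-1}(\{p\}\times\omega)\). Let \(E\simeq\ZZ_2^\omega\) consist of the functions supported in \(S(p)\) that are constant on each color of \(\chi\). By heredity, \(E\cap I_p=0\). Hence, for \(C\in p\), there is a linear retraction \(B_p\cap A_C\to E\) vanishing on \([B_p\cap A_C,R_C]\). It is \(\St(C)\)-invariant, so it can be transported unambiguously to every \(D\in p\). Since \(B_p=\prod_{D\in p}(B_p\cap A_D)\), we obtain an equivariant retraction of \(B_p\) onto a copy of \(E^p\simeq M_p^\omega\).
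\end{proof}

\begin{claim}\label{finite}
If \(w(p)<\omega\), then \(a(p)=a^*(p)\).
\end{claim}

\begin{proof}[Proof of the claim]
For \(q\le p\) and \(C\in p\), let \(\Omega=\{D\in q:D\supseteq C\}\). Write \(q\rightsquigarrow p\) if some \(\St(C)\)-invariant linear functional on \(\ZZ_2^\Omega\) takes the value \(1\) on the constant function \(1\). This relation is reflexive, and on places carrying switches it is the same for the two forests. For \(\sigma\in S_p\), we have \(1_\sigma\notin I_p\) if and only if \(q(\sigma)\rightsquigarrow p\). If \(w(p)<\omega\), then \(I_p\) is open and hereditary, so it consists of the functions vanishing on these finitely many \(\sigma\). Therefore
\begin{equation}\label{sum}
w(p)=\sum\nolimits_{q\rightsquigarrow p}a(q)\qquad\text{whenever } w(p)<\omega.
\end{equation}

Next, let \(q\rightsquigarrow p\) and \(f\in\ZZ_2^{S_q}\setminus I_q\). For \(D\in\Omega\), there is an invariant functional on \(A_D\) with value \(1\) at \(f\). Transporting it to all members of \(\Omega\), we get an equivariant map \(A_C\to\ZZ_2^\Omega\) that sends \(f\) to the constant \(1\). Hence \(f\notin I_p\). This has two consequences. First, \(w(q)\le w(p)\). Second, taking \(f=1_\sigma\), we see that \(r\rightsquigarrow q\rightsquigarrow p\) implies \(r\rightsquigarrow p\) whenever \(a(r)>0\). All of this also holds for \(T^*\).

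Now suppose that \(w(p)<\omega\) and \(a(p)\ne a^*(p)\). By~\eqref{sum}, the set of \(q\rightsquigarrow p\) with \(a(q)\ne a^*(q)\) is finite. Let \(q\) be a minimal element of it. Then \(w(q)<\omega\), and \(a(r)=a^*(r)\) for every \(r\rightsquigarrow q\) other than \(q\). Applying~\eqref{sum} to \(q\) in both forests, we get \(a(q)=a^*(q)\), a contradiction.
\end{proof}

Let \(\mathcal Q\) be the set of places with \(w(p)=\omega\) and \(a(p)+a^*(p)>0\). By the two claims, both \(A\) and \(A^*\) are isomorphic to \(\prod_{p\notin\mathcal Q}M_p^{a(p)}\times\prod_{p\in\mathcal Q}M_p^\omega\).
\end{proof}

\section{Basal subgroups}\label{sec:basal}

A subgroup \(K\le G\) is \markdef{basal} if \([K,K^g]=1\) and \(K\cap K^g=1\) for every \(g\) not normalizing \(K\). We will often use the following identity: if \(k\) moves \(b\) and \(x,y\in R_b\), then
\begin{equation}\label{double}
[k,x]=(x^{-1})^kx\in R_{k^{-1}b}\times R_b,\qquad\text{and hence}\qquad[[k,x],y]=[x,y].
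\end{equation}

\subsection{Components}

Fix a chain \(C\). Call two families in \(T_C\) equivalent if they have a common upper bound among the families in \(T_C\). If \(U\) is the union of the cones of an equivalence class, we call \(P=R(U)\) a \markdef{component at \(C\)}, with \markdef{support} \(U\). If the class has a greatest member \(F\), then \(P=W_F\), and each \(W_F\) arises in this way at \(C(F)\). Otherwise \(P\) is \markdef{topless}, and \(U\) is the union of the cones of a strictly increasing sequence of active nodes.

By~\eqref{moved}, \(R_C\) preserves each such \(U\) and is the full direct product of the components at \(C\). An automorphism moving \(C\) sends \(U\) to a disjoint set. Thus \emph{\(P\) is basal, its normalizer is \(\St(C)\), and it is a direct factor of its normalizer.}

If the supports of two components meet, then their chains are nested, and hence so are the components. If \(Q<P\) is a proper inclusion of components, then their chains differ, so \(Q\le R_b\) for some active \(b\) in the support of \(P\). In that case a swap in \(P\) moves \(b\), and \(P'\not\le R_b\) by~\eqref{double}. Consequently, for nonabelian components,
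\begin{equation}\label{order}
P\le Q\iff P'\le Q'\iff\overline{P'}\le\overline{Q'}.
\end{equation}

\begin{lemma}\label{indec}
If a component \(P\) is the product of commuting subgroups \(K\) and \(L\), then one of them is abelian.
\end{lemma}

\begin{proof}
Both \(K\) and \(L\) are normal in \(P\). Suppose that \(K\) moves a node \(b\) with \(R_b\) nonabelian. By~\eqref{double}, \(R_b'\le K\), so \(L\) centralizes \(R_b'\) and fixes \(b\). Then \([L,R_b]\le L\cap R_b\), and the latter group is trivial because it is centralized by an element moving \(b\). Hence \(L'\) acts trivially on \(\dn b\), and on all its \(P\)-translates.

If \(P\) is topless, we may assume that \(K\) moves infinitely many nodes of an increasing sequence whose cones exhaust the support, and then \(L'=1\). If \(P=W_F\) and \(R_b\) is nonabelian for \(b\in F\), we may assume that \(K\) moves \(b\), and again \(L'=1\).

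It remains to consider \(P=R_b\wr\Sym(F)\) with \(R_b\) abelian. If \(|F|\ge3\), one of \(K,L\) has trivial image in \(\Sym(F)\), so it is abelian. If \(|F|=2\), we may assume that \(K\) contains an element \(k\) outside the base group. Then \(L\) lies in the centralizer \(\langle k\rangle Z(P)\) of \(k\), which is abelian.
\end{proof}

\begin{lemma}\label{over}
If \(C_0\) is a chain and \(\St(C_0)\le H\le G\), then \(H=\St(C)\) for an upper segment \(C\) of \(C_0\).
\end{lemma}

\begin{proof}
Let \(C\) be the set of nodes of \(C_0\) fixed by \(H\), and let \(g\in\St(C)\setminus\St(C_0)\). By~\eqref{moved}, \(g\) sends some \(b\in C_0\setminus C\) to a different twin, and some \(u\in H\) sends some \(c\ge b\) to a different twin. Let \(F\) be the family of \(c\). Then \(g,u\in\St(F)\), so it suffices to prove \(\St(F)\le H\).

The factor \(R(T\setminus\dn F)\) of \(\St(F)\) fixes \(C_0\). So it lies in \(H\), and we may assume \(u\in W_F\). The elements of \(W_F\) acting trivially on \(\dn c\) also lie in \(H\). In particular \(R_{uc}\le H\), and so \(R_c\le H\). Thus \(H\) contains the stabilizer of \(c\) in \(W_F\). This is a maximal subgroup not containing \(u\), so \(W_F\le H\).
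\end{proof}

\subsection{Recognizing the components}

A family \(F\) is \markdef{exceptional} if \(|F|=2\) and \(R_b\cong S_3\) for \(b\in F\). In that case \(|W_F'|=18\).

\begin{proposition}\label{basal}
Let \(K\le G\) be nonabelian and basal, with normalizer \(H\). Then one of the following holds.
\begin{enumerate}[label={\upshape(\alph*)}]
\item \(H=\St(C)\) for a chain \(C\), and the projection of \(K\) to some component at \(C\) is nonabelian.
\item \(K'\) is a proper subgroup of \(W_F'\) for an exceptional family \(F\).
\end{enumerate}
\end{proposition}

\begin{proof}
Since \(K\) is basal,
\begin{equation}\label{dagger}
\text{every element normalizing a nontrivial subgroup of \(K\) belongs to \(H\).}
\end{equation}

\begin{claim}\label{c1}
Suppose that \(k\in K\) moves \(b\) and that \(R_b\) is nonabelian. If \(R_b\le H\), then \textup{(a)} holds. Otherwise \(R_b\cong S_3\), and its elements of order \(3\) lie in \(H\).
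\end{claim}

\begin{proof}[Proof of the claim]
If \(R_b\le H\), then \(R_b'\le K\) by~\eqref{double}, so \(\St(b)\le H\) by~\eqref{dagger}. By Lemma~\ref{over}, \(H=\St(C)\) with \(C\subseteq\up b\), and \(b\notin C\) because \(k\in H\). The elements \([k,x]\), for \(x\in R_b\), belong to \(K\) and to the component at \(C\) whose support contains \(b\). They induce all of \(R_b\) on \(\dn b\). So (a) holds.

Now assume that \(V=R_b\cap H\) is a proper subgroup of \(R_b\), and let \(x\in R_b\setminus V\). Then \(k\) commutes with \(k^x\), hence with \([k,x]\). Thus
\[
(x^{-1})^kx=(x^{-1})^{k^2}x^k,
\]
and comparing the two sides on \(\dn k^{-1}b\) gives \(x^2=1\). As this holds for all elements outside \(V\), each of them inverts \(V\); moreover \(V\ne1\), since \(R_b\) is nonabelian. If \(y\in V\) were an involution, then \(x\) would commute with \(y\), hence with the nontrivial element \([k,y]\) of \(K\), against~\eqref{dagger}. So \(V\) has no involutions. A product of two elements outside \(V\) centralizes \(V\), and therefore lies in \(V\). Thus \(V\) has index \(2\), and \(R_b\) contains no copy of \(\ZZ_2\times\ZZ_2\). It follows that there is only one family below \(b\), of size at most \(3\). Hence \(R_b\cong S_3\).
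\end{proof}

\begin{claim}\label{c2}
Suppose that \(K\) stabilizes a family \(F\), and that its projection \(J\) to \(W_F\) is nonabelian. Then \(J'\le K\). An element \(u\in W_F\) normalizes \(J\) if \(u\in H\), and satisfies \([J,J^u]=1\) if \(u\notin H\). If \(J\) is normal in \(W_F\), then \textup{(a)} holds.
\end{claim}

\begin{proof}[Proof of the claim]
The second assertion follows by projecting \(K^u\) to \(W_F\). As \(J\) is nonabelian, it gives \(J\le H\), whence \(J'=[K,J]\le K\). If \(J\) is normal, then \(\St(C(F))=\St(F)\) normalizes \(J'\). By~\eqref{dagger} and Lemma~\ref{over}, \(H=\St(C)\) with \(C\subseteq C(F)\). The component at \(C\) containing \(W_F\) witnesses (a).
\end{proof}

Assume from now on that (a) fails. Call a family \emph{small} if \(R_b\) is abelian or isomorphic to \(S_3\) for its members \(b\). By Claim~\ref{c1}, every active node moved by \(K\) is in a small family. There is no configuration \(E_0<E_1<F\) with \(F\) small, so each small family is equal to, or below, a maximal small one. By~\eqref{moved}, \(K\) lies in the product of the groups \(W_F\) with \(F\) maximal small. Fix such an \(F\) for which the projection \(J\) of \(K\) to \(W_F\) is nonabelian, and let \(\bar J\) be the image of \(J\) in \(\Sym(F)\).

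By Claim~\ref{c2}, \(J\) is not normal in \(W_F\) and commutes with its other conjugates. So \(\bar J\) is subnormal and commutes with one of its conjugates. Since nonabelian subnormal subgroups of \(\Sym(F)\) are normal, \(\bar J\) is abelian.

Suppose first that the base group \(B\) of \(W_F\) is abelian. Then \(\bar J\ne1\) and \(1\ne J'\le B\). By~\eqref{dagger}, \(B\le H\), so \([J,B]\le J\). As \(JB\) normalizes \(J\), we have \(JB\ne W_F\), and so \(\bar J\) is \(A_3\), \(V_4\), or a subgroup of order \(2\) of \(V_4\). Take \(j\in J\) moving some \(b\in F\), and \(1\ne x\in R_b\). The element \([j,x]\) of \(J\cap B\) has nontrivial coordinates exactly at \(b\) and \(j^{-1}b\). Choose \(u\in W_F\setminus H\), with \(\bar J^u\ne\bar J\) if \(|\bar J|=2\). In each case \(\bar J^u\) does not preserve \(\{b,j^{-1}b\}\). This contradicts \([J,J^u]=1\).

Hence \(R_b\cong S_3\) for \(b\in F\). If \(\bar J=1\), then \(K\) projects onto some \(R_b\), which equals \(W_E\) for the family \(E\) below \(b\), and Claim~\ref{c2} gives (a). So \(\bar J\ne1\), and \(K\) moves every member of \(F\). By Claim~\ref{c1}, no \(R_b\) with \(b\in F\) is contained in \(H\), but its elements of order \(3\) are. By~\eqref{double}, \(K\) then has a nontrivial element supported in the cones of two members of \(F\). If \(c\) were a third member, \(R_c\) would centralize this element, against~\eqref{dagger}. Thus \(F\) is exceptional.

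Finally, take \(u\in W_F\setminus H\). The groups \(K\) and \(K^u\) commute and have the same projection to \(R(T\setminus\dn F)\), which is therefore abelian. So \(K'=J'\le W_F'\). Equality would make \(u\) normalize \(K'\), against~\eqref{dagger}. Hence (b) holds.
\end{proof}

A component is \markdef{regular} if it is nonabelian and is not of the form \(R_b\) with \(b\) in an exceptional family. A family \(F\) is regular if \(W_F\) is. Every component that properly contains another one is regular.

\begin{theorem}\label{match}
Let \(\theta\colon G\to G^*\) be an isomorphism of abstract groups. There is an inclusion-preserving bijection \(P\mapsto P^*\), with inclusion-preserving inverse, between the regular components of \(T\) and of \(T^*\), such that \(\theta(P')=(P^*)'\) and \(\theta\) maps the normalizer of \(P\) onto that of \(P^*\). It satisfies \((P^g)^*=(P^*)^{\theta(g)}\), and it restricts to a bijection \(W_F\mapsto W_{F^*}\) between regular families.
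\end{theorem}

\begin{proof}
Let \(P\) be any nonabelian component. Then \(K=\theta(P)\) is basal, and its normalizer has the form \(H=K\times L\). Suppose that case (a) of Proposition~\ref{basal} holds, witnessed by a component \(Q\). Then \(H\) is the normalizer of \(Q\), and \(H=Q\times M\) for some \(M\). The projections of \(K\) and \(L\) to \(Q\) commute and generate \(Q\). By Lemma~\ref{indec}, that of \(L\) is abelian, hence central. So \(Q\) centralizes \(L\), which gives \(Q\le K\times Z(L)\) and \(Q'\le K'\). In particular the projection of \(Q\) to \(K\) is nonabelian. Since Lemma~\ref{indec} also applies to \(K\simeq P\), the symmetric argument gives \(K'\le Q'\). Thus \(\theta(P')=Q'\).

Now let \(P\) be regular. We claim that case (a) holds and \(Q\) is regular. Otherwise \(\theta(P')\) is a proper subgroup of \(W_F'\), for an exceptional family \(F\) of \(T^*\). Case (b) cannot hold for \(\theta^{-1}(W_F)\), whose derived subgroup has order \(18\). So \(\theta^{-1}(W_F')=P_1'\) for a component \(P_1\), and \(P<P_1\) by~\eqref{order}. Then \(P\le R_b\) for some \(b\) in the support of \(P_1\), and \(P_1\) contains \(R_b\wr S_n\), where \(n\) is the size of the family of \(b\). The derived subgroup of this wreath product is finite, so its order is \(|R_b|^{n-1}|R_b'|\,n!/2\), and this number divides \(18\). As \(R_b\) is nonabelian, this forces \(n=2\) and \(R_b\cong S_3\). But then \(P=R_b\) is not regular.

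Set \(P^*=Q\). By~\eqref{order}, and by the same argument for \(\theta^{-1}\), this is an equivariant order isomorphism. For the last assertion, observe that a regular component \(P\) is topless if and only if the regular components properly contained in it form a nonempty upward directed set. Indeed, in the topless case the groups \(W_F<P\) are cofinal in this set. If instead \(P=W_F\), each smaller component lies in a single \(R_b\) with \(b\in F\), and has a conjugate below another member of \(F\).
\end{proof}

Components with no least node above them require one more observation.

\begin{lemma}\label{swindle}
If \(C\) is a nonempty, nonprincipal, inhabited chain, then \(R_C=\bigcap W_F'\), where \(F\) ranges over the families meeting \(C\).
\end{lemma}

\begin{proof}
As \(C\) has no least element, \(\bigcap W_F=\bigcap_{b\in C}R_b=R_C\). So it suffices to show that \(R_C\le R_b'\) for each \(b\in C\).

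Let \(c\) be any node whose color occurs in \(C\). We construct an involution \(g_c\in R_c\) that moves every translate of \(C\) through \(c\). List these translates as \(C_1,C_2,\dots\), and let \(\delta_1,\delta_2,\dots\) be the colors of a strictly decreasing sequence in \(C_1\) below \(c\). Divide each family of color \(\delta_1\) below \(c\) into pairs. If the family has finite odd size, leave over one node, chosen outside \(C_1\). Treat in the same way the families of color \(\delta_2\) below the leftover nodes, avoiding \(C_2\), and so on. The paired nodes have disjoint cones, and each \(C_n\) contains one of them. Let \(g_c\) be a product of swaps, one for each pair.

Put \(g=g_b\). Let \(h\) be the product of the \(g_c\), where \(c\notin C\) ranges over the twins of the members of \(C\) strictly below \(b\). On the set of translates of \(C\) through \(b\), the involution \(g\) has no fixed point, while \(h\) fixes only \(C\). By parity, the \(\langle g,h\rangle\)-orbit of \(C\) is infinite. Hence, for \(u=gh\), the chains \(u^nC\) are pairwise distinct. Given \(r\in R_C\), we can therefore form \(\rho=\prod_{n\ge0}u^nru^{-n}\in R_b\), and \(r=\rho\,(u\rho u^{-1})^{-1}\in R_b'\).
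\end{proof}

\section{Main results}\label{sec:main}

\subsection{The classification}

In view of Lemma~\ref{reduce}, Theorem~\ref{main1} is a special case of the following.

\begin{theorem}\label{class}
Let \(T\) and \(T^*\) be reduced colored forests. Then \(G\cong G^*\) if and only if \(\Stop(T)\) and \(\Stop(T^*)\) are isomorphic, and \(G\simeq G^*\) if and only if \(\Salg(T)\) and \(\Salg(T^*)\) are isomorphic.
\end{theorem}

\begin{proof}
One direction is Proposition~\ref{suff}. For the other, let \(\theta\colon G\to G^*\) be an isomorphism, and let \(F\mapsto F^*\) be given by Theorem~\ref{match}. Let \(w=m\) if \(\theta\) is topological, and \(w=\mu\) in the algebraic case. We build an order isomorphism \(\psi\colon\Pi(T)\to\Pi(T^*)\) preserving \(N\) and \(w\).

Principal places correspond to orbits of families of core nodes. For regular \(F\), let \(\psi\) send the place of \(F\) to that of \(F^*\). To check the labels we distinguish two cases.

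Suppose first that some regular family lies below \(F\), so that the same is true of \(F^*\). The maximal regular components properly contained in \(W_F\) are the regular components at the chains \(\up b\), for \(b\in F\), and their normalizers are the groups \(\St(b)\). Hence, given \(b\in F\), there is \(b^*\in F^*\) with \(\theta(\St(b))=\St(b^*)\). Also \(\theta(\St(F))=\St(F^*)\). Both labels can be computed from this pair of groups. Indeed, \(N\) is the index of \(\St(b)\) in \(\St(F)\). The kernel of the action of \(\St(F)\) on the cosets of \(\St(b)\) is
\[
H=\prod\nolimits_{c\in F}R_c\times R(T\setminus\dn F).
\]
Let \(s\in\St(F)\) act on these cosets as a transposition, say of \(b\) and \(c\). Then \(Y=[Z(H),s]=\{z^{-1}z^s:z\in Z(R_b)\}\) is isomorphic to \(Z(R_b)\). Under this isomorphism \(Y\cap H'\) corresponds to \(Z(R_b)\cap R_b'\), and \(Y\cap\overline{H'}\) to \(Z(R_b)\cap\overline{R_b'}\). So \(w\) is preserved.

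Suppose now that no regular family lies below \(F\). Either \(F\) is exceptional, or \(W_F\cong\ZZ_2^a\wr S_n\) and the place of \(F\) has \(N=n\) and \(m=\mu=a\). In the latter case \((a,n)\ne(0,2)\) since \(F\) is regular, and \((a,n)\ne(1,3)\) since \(T\) is reduced. Let \(O\) be the largest normal \(2\)-subgroup of \(W_F'\). We have:
\[
\begin{array}{c|c|l}
n & W_F'/O & \\ \hline
2 & 1 & |O|=2^a\\
3 & \ZZ_3 & |O|=2^{2a},\text{ and \(O\) is abelian}\\
4 & \ZZ_3 & |O|=2^{3a+2},\text{ and \(O\) is abelian only if } a=0\\
5\le n<\omega & A_n & |O|=2^{(n-1)a}\\
\omega & S_\omega & W_F'=W_F\text{ has center }\ZZ_2^a
\end{array}
\]
None of these groups \(W_F'\) has order \(18\), and the only two pairs \((a,n)\) giving isomorphic groups are \((0,4)\) and the excluded \((1,3)\). As \(W_F'\simeq W_{F^*}'\), either \(F\) and \(F^*\) have the same pair \((a,n)\), or both are exceptional. The place of an exceptional family has labels \((2,0,0)\), and there is exactly one place below it, with labels \((3,0,0)\). These lower places are the only principal places not yet considered, and we let \(\psi\) match them in the evident way.

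Next let \(C\) be a nonprincipal chain. The families \(F\) meeting it are regular, and there is a unique nonprincipal chain \(C^*\) that meets exactly the corresponding families \(F^*\). The map \(C\mapsto C^*\) is an equivariant bijection between nonprincipal chains. By Lemma~\ref{inhab}, \(C\) is inhabited if and only if \(C^*\) is, and then we set \(\psi[C]=[C^*]\). We have \(\theta(R_C)=R_{C^*}\): this is trivial if \(C=\emptyset\), and follows from Lemma~\ref{swindle} otherwise. So \(w\) is preserved here too.

Finally, \([C]\le[D]\) if and only if some translate of \(D\) meets only families that meet \(C\). Hence the bijection \(\psi\) is an order isomorphism.
\end{proof}

\subsection{Borel complexity}

The tree \(\Pi(T)\) may be uncountable, but \(\Stop(T)\) is determined by a countable part. Call a place \markdef{basic} if it is principal or minimal. Call it \markdef{essential} if it is \([\emptyset]\), or has \(m>0\), or is the least upper bound of two, possibly equal, basic places.

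\begin{lemma}\label{ess}
There are only countably many essential places, and the labeled tree they form determines \(\Stop(T)\) up to isomorphism.
\end{lemma}

\begin{proof}
A nonempty chain whose place is essential either has the form \(C(s)\cap C(t)\), or is obtained from some \(C(t)\) by deleting finitely many nodes. This gives countability.

Let \(\Delta(p)\) be the set of principal places above \(p\). Every place lies above a basic place \(p_0\), and \(p\mapsto\Delta(p)\) is an order-reversing bijection from the places above \(p_0\) onto the upper segments of \(\Delta(p_0)\). By Lemma~\ref{dich}, a place \(p\ge p_0\) lies above another basic place \(p_1\) if and only if \(\Delta(p)\subseteq\Delta(q)\) for some essential upper bound \(q\) of \(p_0\) and \(p_1\). So \(\Pi(T)\) can be rebuilt from the pairs \((p_0,\Delta(p))\), using only the essential places. At all other places, \(N=1\) and \(m=0\).
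\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
We start with the upper bound. For a reduced forest \(T\), let \(\mathcal D(T)\) be the countable set consisting of
\begin{itemize}[leftmargin=2pc]
\item the pairs \((0,\overline{W_F'})\), for \(F\) a regular family, and
\item the pairs \((1,\St(C))\), for \(C\) a nonprincipal chain whose place is essential.
\end{itemize}
Such a pair determines \(F\), by~\eqref{order}, or \(C\). For the latter, if \(C\) and \(D\) are nonprincipal and \(b\in C\setminus D\), then \(R_b\) fixes \(D\) but not \(C\). So each pair has an associated place. Make \(\mathcal D(T)\) into a structure, with the preorder induced by \(\Pi(T)\) and with unary predicates recording \(N\), \(m\), and which families are exceptional. By Lemma~\ref{ess}, this structure determines \(\Stop(T)\), and hence \(\Aut(T)\). Conversely, the proof of Theorem~\ref{class} shows that every topological isomorphism \(\theta\colon\Aut(T)\to\Aut(T^*)\) carries \(\mathcal D(T)\) isomorphically onto \(\mathcal D(T^*)\); note that \(\St(C)=\bigcap\St(F)\), where \(F\) ranges over the families meeting \(C\).

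Adding isolated nodes of new colors if needed, we may assume that our forests have domain \(\omega\). The set \(\mathcal W\) of pairs \((T,\Aut(T))\), with \(T\) a reduced forest, is Borel. Indeed, \((T,K)\in\mathcal W\) if and only if \(T\) is reduced and satisfies (F1), (F3), and (F4), the closed group \(K\) consists of automorphisms of \(T\), and the conclusion of Lemma~\ref{homog} holds for \(K\). The chains involved in \(\mathcal D(T)\) have the explicit form given in Lemma~\ref{ess}. By Lemmas~\ref{dich} and~\ref{centre}(1), the conditions on them involve only quantification over nodes. A dense sequence in \(K\) yields dense sequences in \(\St(C)\), \(W_F\), and \(\overline{W_F'}\). Hence there are Borel functions on \(\mathcal W\) that enumerate \(\mathcal D(T)\), and in terms of these its relations are Borel.

Let \(\mathcal V\supseteq\mathcal U\) be the analytic set of all \(H\in\mathcal G\) that are topologically isomorphic to some \(K\) with \((T,K)\in\mathcal W\). For \(H\in\mathcal V\), pull \(\mathcal D(T)\) back along an isomorphism \(H\to K\), obtaining a structure \(\mathcal D(H)\) whose domain is contained in \(2\times\mathcal G\). By the first paragraph, \(\mathcal D(H)\) does not depend on the choice of \(T\) or of the isomorphism, and it is a complete invariant for \(\cong\) on \(\mathcal V\). Therefore the statements ``\(H\in\mathcal V\) and \(x\in\mathcal D(H)\)'' and ``\(H\in\mathcal V\) and \(x\notin\mathcal D(H)\)'' are both analytic: each asserts the existence of \((T,K)\) and of an isomorphism with a certain property. The same goes for the relations of \(\mathcal D(H)\) and their negations.

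The first of these two analytic sets has countable sections, so there are Borel functions \(e_n\colon\mathcal G\to2\times\mathcal G\) with \(\mathcal D(H)\subseteq\{e_n(H):n\in\omega\}\) for all \(H\in\mathcal V\). By the separation theorem, the condition \(e_n(H)\in\mathcal D(H)\), and each relation between the \(e_n(H)\), agrees on \(\mathcal V\) with a Borel condition on \(H\). After discarding repetitions, we have a Borel map assigning to each \(H\in\mathcal V\) a copy of \(\mathcal D(H)\) on a subset of \(\omega\). Isomorphism of countable structures is Borel reducible to graph isomorphism, so we are done.

For the lower bound, let \(L\) be a linear order on \(\omega\), and fix an order embedding \(\iota\colon L\to(1,2)\). For \(2\le n\le\omega\), let \(\Omega_{L,n}\) be the set of finitely supported functions \(L\to n\), with
\[
d(x,y)=\iota\big(\max\nolimits_L\{\ell:x(\ell)\ne y(\ell)\}\big)\qquad\text{for } x\ne y.
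\]
This space is discrete and homogeneous, and \(\Omega_{L,\omega}\) is the ultrametric Urysohn space with distance set \(\iota(L)\); see~\cite{GS}. Its underlying set does not depend on \(L\), and a finite partial map extends to an isometry if and only if it preserves distances. So \(L\mapsto\Iso(\Omega_{L,\omega})\) is a Borel map into \(\mathcal U\). The principal places of \(\Omega_{L,\omega}\) form a copy of \(L\). By Theorem~\ref{main1}, our map reduces isomorphism of linear orders to \(\cong\). Graph isomorphism is Borel reducible to the former relation, by Friedman and Stanley~\cite{FS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
For a linear order \(L\) on \(\omega\), let \(\Omega=\Omega_{L,3}\) and \(X_L=\Omega\times\omega\times2\). The distance between distinct points \((x,n,i)\) and \((y,k,j)\) is \(d(x,y)\) if \(x\ne y\), is \(1\) if \(x=y\) and \(n\ne k\), and is \(2^{-n-1}\) otherwise. This is a discrete Polish ultrametric space. Its isometry group \(G_L=\ZZ_2^\omega\wr\Iso(\Omega)\) depends on \(L\) in a Borel way, as above. There are infinitely many orbits of switches, each a copy of \(\Omega\). We compute \(\mu[\emptyset]\) using Lemma~\ref{centre}(2).

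Suppose that \(L\) has a descending sequence \(\ell_0>\ell_1>\cdots\). For \(x\in\Omega\), take the least \(k\) with \(x(\ell_k)\ne2\), and exchange the values \(0\) and \(1\) at \(\ell_k\). This defines an isometric involution of \(\Omega\) without fixed points. Hence \(\mu[\emptyset]=0\).

If \(L\) is a well-order, then every finitely generated group \(\Gamma\) of isometries of \(\Omega\) has an odd orbit. We prove this by induction on the order type \(\alpha\), finite types included; the case \(\alpha=0\) is trivial. If \(\alpha\) is a limit, the finitely many generators preserve the ball of functions supported in some \(\beta<\alpha\), and the inductive hypothesis applies. If \(\alpha=\beta+1\), then \(\Gamma\) permutes three balls of type \(\beta\), one of which has an orbit of size \(1\) or \(3\). Its stabilizer is finitely generated, so it has an odd orbit inside the ball, and the \(\Gamma\)-orbit containing the latter is odd too. Hence \(\mu[\emptyset]=\omega\).

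Now add to \(X_L\) two points at distance \(3\) from each other and \(4\) from the rest. The isometry group becomes \(G_L\times\ZZ_2\), and the only change in the labeled trees is that \(m[\emptyset]\) and \(\mu[\emptyset]\) are increased by \(1\). By Theorem~\ref{main1},
\[
G_L\simeq G_L\times\ZZ_2\iff L\text{ is a well-order}.
\]
The set of well-orders is not analytic, and the first assertion follows. Since \(\Omega\) is infinite, \(X_L\) has \(m[\emptyset]=0\), so the two groups are never topologically isomorphic. Taking \(L=\omega\) gives the second assertion.
\end{proof}

\section{Additional results and open problems}\label{sec:add}

For a nonempty countable set \(D\) of positive reals, let \(U_D\) be the Polish ultrametric Urysohn space with distance set \(D\); see~\cite{GS}. It was asked in~\cite[Section 7]{CMM} whether the isomorphism type of \(\Iso(U_D)\) corresponds to a natural equivalence on distance sets. The implication (3)\(\Rightarrow\)(1) below is elementary (compare~\cite{Ner}); the point is its converse.

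\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item \(\Iso(U_D)\cong\Iso(U_E)\);
\item \(\Iso(U_D)\simeq\Iso(U_E)\);
\item \(D\) and \(E\) are order isomorphic, and \(\inf D=0\) if and only if \(\inf E=0\).
\end{enumerate}
\end{corollary}

\begin{proof}
Every open ball of \(U_D\) with radius in \(D\) is active, with infinitely many twins. So there are no switches, and \(m=\mu=0\). By homogeneity, the places correspond to the proper upper segments of \(D\), together with \(D\) itself if \(\inf D>0\). The principal places form a copy of \(D\), and there is a least place if and only if \(\inf D>0\). Apply Theorem~\ref{main1}.
\end{proof}

A space is \markdef{homogeneous} if its isometry group is transitive, and \markdef{exact} if the distance between any two orbits is attained. The table in~\cite[Appendix A]{CMM} matches four classes of generalized wreath products with the isometry groups of, respectively, the discrete homogeneous, the homogeneous, the exact, and the arbitrary Polish ultrametric spaces. Whether these classes differ was left open.

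\begin{corollary}
The four classes form a strictly increasing sequence, even up to algebraic isomorphism.
\end{corollary}

\begin{proof}
The inclusions are clear. If \(X\) is homogeneous, every inhabited chain has a translate whose intersection contains a given point. So \(\Pi(X)\) is linearly ordered, and it has a least element if \(X\) is also discrete.

If \(X\) is exact, then any two places \([C]\) and \([D]\) have a least upper bound. Indeed, after translating \(D\), we can find \(x\in\bigcap C\) and \(y\in\bigcap D\) that realize the distance between their orbits. If \(C\) and \(D\) contained distinct twins, a swap would bring \(y\) closer to \(x\). So case (2) of Lemma~\ref{dich} applies.

By Theorem~\ref{main1}, three examples now suffice. The Cantor space with its usual metric is homogeneous and has no least place. A finite space consisting of an equilateral cluster of three points and a distant one of five points is exact and has two incomparable places. Finally, let \(X\) consist of the pairs \((x,i)\) such that either \(x\in2^\omega\) is eventually \(0\) and \(i<3\), or \(x\) is eventually \(1\) and \(i<5\). Let the distance between distinct points \((x,i)\) and \((y,j)\) be \(1\) if \(x=y\), and \(1+2^{-n}\) if \(x\) and \(y\) first differ at \(n\). The active balls are the singletons and the proper cylinders, and the singletons give two places. The common upper bounds of these two places are the places of the finite chains of cylinders, among which there is no least one.
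\end{proof}

We close with two questions that our arguments do not settle. The proof of Theorem~\ref{main2} avoids the need to know whether the class \(\mathcal U\) is Borel, and it would be interesting to decide this. Also, the proof of Theorem~\ref{match} makes little use of countability, whereas Proposition~\ref{core} depends on it in an essential way. What further invariants are needed to classify the isometry groups of nonseparable ultrametric spaces?

\end{document}
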